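\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}
\newcommand{\Ro}{\mathtt R_0}\newcommand{\e}{\varepsilon}\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}\newcommand{\ii}{\mathrm i}\newcommand{\ba}{\mathbf a}
\newcommand{\tw}{\mathtt w}\newcommand{\tv}{\mathtt v}\newcommand{\tb}{\mathtt b}
\newcommand{\td}{\mathtt d}\newcommand{\sx}{\mathsf x}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
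\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\Lip}{{\rm Lip}}\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Almost periodic Schr\"odinger equation: optimal radii]{Reducibility of the almost periodic Schr\"odinger equation with optimal radii of analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the linear Schr\"odinger equation on the circle with a small analytic perturbation of order two, almost periodic in time. Montalto and Procesi proved reducibility for most frequencies when the radius of analyticity in the $j$-th angle is $\bar\s j^\eta$, and asked whether $\bar\s(\log j)^p$ is enough. We show that radii $\bar\s F(j)$ are enough for every $\bar\s>0$ if and only if $F(j)/\log\log j\to\infty$. For multiplicative potentials we find the exact threshold: the equation is reducible if the Fourier coefficients are summable with the additional weight $\log j$, while with the weight $(\log j)^\theta$, $\theta<1$, a generic potential destroys Sobolev stability for almost every frequency.
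\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sobolev norms of solutions of a time dependent linear Schr\"odinger equation on a torus may grow, even if the potential is analytic and quasi-periodic \cite{Bou99}. Growth is excluded when the equation is \emph{reducible}, that is, conjugate to an autonomous block-diagonal one. For small quasi-periodic perturbations and most frequencies, reducibility is by now well understood; see \cite{EK} for bounded perturbations and \cite{BBM} for a method which handles unbounded ones.

With infinitely many frequencies one must also decide how fast the perturbation has to decay in the index of the frequency. We study this question for
\begin{equation}\label{main}
\partial_tu=\ii\big(\partial_x^2+\e P(\omega t)\big)u,\qquad
P(\f)=V_2(x,\f)\partial_x^2+V_1(x,\f)\partial_x+V_0(x,\f),\qquad x\in\T .
\end{equation}
Montalto and Procesi \cite{MP}, using the Diophantine vectors of Bourgain \cite{Bou05}, proved that \eqref{main} is reducible for most $\omega$ if the $V_i$ are analytic for $|{\rm Im}\,\f_j|\le\bar\s j^\eta$, with $\eta>0$. They asked whether $j^\eta$ can be replaced by $\log(1+j)^p$ with $p$ large.

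In related KAM problems, weights of size $(\log j)^p$ with $p>2$ have been reached: see P\"oschel \cite{Pos} and, for full dimensional tori of the nonlinear Schr\"odinger equation, Cong \cite{Con} and Wu \cite{Wu}. Other choices of weights are studied in \cite{TL23,WY}. In these works each small divisor has a lower bound which the decay of the Fourier coefficients can absorb. No such bound exists for radii $o(\log j)$, because two of the numbers $\omega_1,\dots,\omega_j\in[1,2]$ are always within $1/(j-1)$ of each other. Indeed, at polynomial decay, Tong and Li \cite{TL26} have found a Diophantine frequency for which full dimensional tori of the nonlinear equation do not persist. We show that for \eqref{main} and \emph{typical} frequencies the threshold is far lower, at $\log\log j$.

We need some notation. The frequencies range over $\Ro:=[1,2]^\N$, with the product probability measure $\PP$. Let $\Z^\infty_*$ be the set of finitely supported integer sequences. Fix a nondecreasing $F:\N\to[1,\infty)$, for instance $F\equiv1$, and put
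\[
|\ell|_F:=\sum_iF(i)|\ell_i|,\qquad L(\ell):=\log\big(e+\max\{i:\ell_i\ne0\}\big),\qquad L(0):=1 .
\]
Let $\T^\infty_\s$ be the thickened torus $|{\rm Im}\,\f_j|\le\s F(j)$. For a Banach space $X$, the space $\cH(\T^\infty_\s,X)$ consists of the Fourier series with $\sum_\ell\|\widehat u(\ell)\|_Xe^{\s|\ell|_F}<\infty$. Likewise, $\cH(\T_\s)$ consists of the functions of $x$ with $\sum_h|\widehat u(h)|e^{\s|h|}<\infty$. Finally, for $\theta\ge0$, $\cH_{\s,\theta}$ is the space of functions of $(x,\f)$ with finite norm
\[
\sum_{\ell\in\Z^\infty_*,\;h\in\Z}|\widehat V(\ell,h)|\,e^{\s(|\ell|_F+|h|)}L(\ell)^\theta .
\]
Our hypotheses are the following.
\begin{itemize}
\item[\bf(H1)] $V_0,V_1,V_2\in\cH_{\bar\s,\theta}$ for some $\bar\s>0$.
\item[\bf(H2)] $P(\f)$ is symmetric in $L^2(\T)$ for real $\f$.
\end{itemize}

\begin{theorem}[\bf Reducibility]\label{thm:red}
Assume {\bf(H1)}, {\bf(H2)} and one of the following:
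\[
{\rm(a)}\quad\theta>3;\qquad\qquad{\rm(b)}\quad\theta=1,\quad V_2=0,\quad\int_\T V_1(x,\f)\,dx=0 .
\]
Let $0<\rho<\s<\bar\s$. There are $\e_0,C>0$ such that for $\e\in(0,\e_0)$ there is a Borel set $\Omega_\e\subset\Ro$ with
\[
\PP(\Ro\setminus\Omega_\e)\le C\e|\log\e|^\theta
\]
and the following property. For $\omega\in\Omega_\e$ there exist a real function $\alpha\in\cH(\T^\infty_\s,\mathbb C)$, unitary operators $\cW(\f)$, $\f\in\T^\infty$, and a self-adjoint operator $\cD_\infty$ of order two with $[\cD_\infty,\partial_x^2]=0$, such that:
\begin{enumerate}
\item $\cW^{\pm1}\in\cH\big(\T^\infty_\s,\cB(\cH(\T_{\s_1+\rho}),\cH(\T_{\s_1}))\big)$ for all $0\le\s_1\le\s-\rho$;
\item the solutions of \eqref{main} are the functions
$u(t)=\cW(\omega t)\,e^{-\ii(t+\alpha(\omega t))\cD_\infty}v_0$;
\item for every $s\ge0$, the operators $\cW(\f)^{\pm1}$ are bounded on $H^s(\T)$, uniformly in $\f\in\T^\infty$.
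\end{enumerate}
In case {\rm(b)} one has $\alpha=0$.
\end{theorem}

The reparametrization $t\mapsto t+\alpha(\omega t)$ also occurs in \cite{MP}, where it is counted among the factors of the conjugacy. Alternatively, $\cW e^{-\ii\alpha\cD_\infty}$ conjugates \eqref{main} to $\ii\partial_tv=\cD_\infty v$ with no change of time. Since $\cD_\infty$ is $2\times2$ block-diagonal, we obtain at once:

\begin{corollary}[Dynamical consequences]\label{cor:dyn}
For $\omega\in\Omega_\e$, $s\ge0$ and all $t,t'\in\R$, the solutions of \eqref{main} satisfy $\|u(t)\|_{H^s}\le C_s\|u(t')\|_{H^s}$. If $2\rho<\s$, they also satisfy $\|u(t)\|_{\cH(\T_{\s-2\rho})}\le C\|u(t')\|_{\cH(\T_\s)}$.
\end{corollary}

For example, $V_0=\sum_ja_j\cos(x+\f_j)$ is allowed as soon as $\sum|a_j|\log(1+j)<\infty$, whereas \cite{MP} requires $\sum|a_j|e^{\bar\s j^\eta}<\infty$. The next result, with $F\equiv1$, shows that the exponent $1$ in (b) cannot be lowered.

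\begin{theorem}[\bf Instability]\label{thm:inst}
Let $\bar\s>0$ and $\theta\ge0$ satisfy $\liminf_{j\to\infty}e^{\bar\s F(j)}(\log j)^{\theta-1}=0$, and take $V_1=V_2=0$. For a residual set of real $V_0\in\cH_{\bar\s,\theta}$, every rational $\e\ne0$ and almost every $\omega$, the propagator of \eqref{main} satisfies
\[
\sup_{t,t'\in\R}\|U(t,t')\|_{\cB(H^3)}=\infty .
\]
\end{theorem}

\begin{corollary}[Optimal radii]\label{cor:radii}
Let $F_*:=\liminf_jF(j)/\log\log j$, and assume {\bf(H2)} and {\bf(H1)} with $\theta=0$. Properties {\rm(1)--(3)} hold on sets $\Omega_\e$ with $\PP(\Omega_\e)\to1$ if $\s<\bar\s-3/F_*$. When $V_1=V_2=0$ it is enough that $\s<\bar\s-1/F_*$. If $\bar\s F_*<1$, these properties and Corollary \ref{cor:dyn} fail for a generic real $V_0$. In particular, the reducibility theorem is true for every $\bar\s>0$ if and only if
\[
F(j)/\log\log j\to\infty .
\]
\end{corollary}

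The choice $F(j)=j^\eta$ gives the main theorem of \cite{MP}, and $F(j)=\log(e+j)^p$ answers their question for every $p>0$.

\begin{remark}
The order $\log\log j$ is optimal for the whole class \eqref{main}, and the exponent $\theta=1$ is optimal for potentials. For general $V_1,V_2$ we do not determine the critical exponent: we only show that it lies in $[1,3]$. Also, unlike the Cantor set of \cite{MP}, our set $\Omega_\e$ is not described by conditions on the final eigenvalues alone.
\end{remark}

\noindent{\bf Strategy of the proof.}
As in \cite{BBM,MP}, a regularization is followed by a KAM scheme. We regularize without dividing by any small number. The result is a time dependent diagonal operator plus a remainder with exponentially small entries. The unbounded diagonal part is then fed into the KAM scheme one scale at a time.

At step $n$ of the scheme we remove the terms whose divisor exceeds $\delta_{n+1}$, where $\delta_n$ decreases geometrically, and we keep all the others. Let $\sx_n$ be the size of the remainder divided by $\delta_n$. Convergence follows if $\sum\sx_n$ is small. A given term survives up to step $n$ with probability $O(\delta_n)$, so it contributes to the mean of $\sum\sx_n$ its size times the number of steps for which it can survive. This number is logarithmic, which explains the weight $L(\ell)$.

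The difficulty is that the terms created along the way depend on $\omega$ and are correlated with their own divisors. We decouple them by taking suprema over balls in the $\ell^1$ metric, which costs no derivative. We then close the estimate by using the summable sequence $\sx_n$ itself as a weight (Lemma \ref{lem:dec}).

Several ingredients have precedents. Cut-offs in the size of the divisors are standard in renormalization group proofs such as \cite{BGK}. Slowly converging iterations appear in \cite{Rus}, and a probabilistic multiscale diagonalization in \cite{Imb}. Lemma \ref{lem:nonres} is modelled on the cancellation of non-resonant terms in \cite{HY}. Conditions of $\ell\log\ell$ type for sums of weak-$L^1$ functions go back to \cite{SW}. In \cite{TL26} a single homological equation is estimated by moments of random divisors.

Sections \ref{sec:fun} and \ref{sec:op} introduce the norms. Section \ref{sec:nf} contains the regularization, Section \ref{sec:kam} the iteration, and Section \ref{sec:meas} its probabilistic analysis. Theorem \ref{thm:red} and Corollary \ref{cor:radii} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:inst} in Section \ref{sec:inst}.

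\section{Analytic functions on an infinite dimensional torus}\label{sec:fun}

Until Section \ref{sec:inst}, the data of Theorem \ref{thm:red} are fixed. We first choose a small constant $\eta>0$, and then $\e_0$. Constants $C$ depend on neither $\eta$ nor $\e$, while constants implied by $\lesssim$ may depend on $\eta$. We write $\jap k:=\max(1,|k|)$ and
\[
\nu:=\frac{\bar\s-\s}{100},\qquad \e_*:=\e|\log\e|^\theta,\qquad\delta_n:=100^{-n-1}\quad(n\ge-1).
\]
We put $\kappa:=\theta-3$ in case (a) and $\kappa:=1$ in case (b).

Distances in $\Ro$ are measured in the $\ell^1$ norm, and $B(\omega,r):=\{\omega'\in\Ro:|\omega'-\omega|_1\le r\}$. For a Borel function $g$ on $\Ro$, let $|g|^\Lip$ be its supremum plus its Lipschitz constant in this metric. For functions $f(x,\f;\omega)$ put
\[
\|f\|_{\s'}:=\sum_{\ell,h}|\widehat f(\ell,h)|^\Lip e^{\s'(|\ell|_F+|h|)}L(\ell)^\theta .
\]

\begin{lemma}\label{lem:fun}
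The norm $\|\cdot\|_{\s'}$ is submultiplicative. Let $\s'<\s''$. Then $\partial_x$ and $\omega\cdot\partial_\f$ are bounded from $\|\cdot\|_{\s''}$ to $\|\cdot\|_{\s'}$, and
\[
\|f(x+\beta,\f)\|_{\s'}\le\|f\|_{\s''}\qquad\text{if}\quad\|\beta\|_{\s'}\le\s''-\s' .
\]
If $\beta$ is real and $\|\beta\|_{\s''}$ is small, then $x\mapsto x+\beta$ has an inverse $y\mapsto y+\tilde\beta$ with $\|\tilde\beta\|_{\s'}\le\|\beta\|_{\s''}$.
\end{lemma}

\begin{proof}
Use $L(\ell+\ell')\le L(\ell)L(\ell')$, $|\omega\cdot\ell|^\Lip\le3|\ell|_F$ and $\|e^{\ii h\beta}\|_{\s'}\le e^{|h|\|\beta\|_{\s'}}$. The function $\tilde\beta$ is the fixed point of the contraction $\tilde\beta\mapsto-\beta(y+\tilde\beta,\f)$.
\end{proof}

The weight
\[
\tw(\ell):=|\log\e|+\sum_i|\ell_i|\log(e+i)\le|\log\e|+|\ell|_1L(\ell)
\]
will bound the number of steps for which the mode $\ell$ can be resonant. Summing over each coordinate separately, and recalling that $\omega\cdot\ell$ has density at most $1/|\ell|_\infty$, we get
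\begin{equation}\label{count}
\sum_\ell100^{-\tw(\ell)}\le C\e,\qquad\PP\big(|\omega\cdot\ell|\le t\big)\le 2t/|\ell|_\infty\quad(\ell\ne0).
\end{equation}
Finally, let $\chi$ be the even, continuous, piecewise linear function which equals $1$ on $[0,1]$, is affine on $[1,2]$, and vanishes on $[2,\infty)$. The function $\psi(t):=(1-\chi(t))/t$ is odd, Lipschitz and bounded by $1$.

\section{Linear operators}\label{sec:op}

Put $K:=-\ii\partial_x$ and $\td:=-\ii\,\omega\cdot\partial_\f$. The substitution $u=\Phi(\omega t)v$ turns $\ii\partial_tu=H(\omega t)u$ into $\ii\partial_tv=H_+(\omega t)v$, where $\td+H_+=\Phi^{-1}(\td+H)\Phi$. We then say that $\Phi$ \emph{conjugates} $H$ to $H_+$. Equation \eqref{main} corresponds to $H=K^2-\e P$.

\subsection{Operators of order $m$}
Writing matrices in the basis $e^{\ii kx}$, let $\cM^m_{\s'}$ be the space defined by the norm
\[
\|A\|_{\s',m}:=\sum_{\ell,h}e^{\s'(|\ell|_F+|h|)}L(\ell)^\theta\sup_k\jap k^{-m}|\widehat A(\ell)_{k+h,k}|^\Lip .
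\]
The space $\cM^0_{\s'}$ is a Banach algebra and contains the multiplication operators with $\|f\|_{\s'}<\infty$. Since $\jap{k+h}\le2\jap k\jap h$, we have $\|AB\|_{\s',m+m'}\le C\|A\|_{\s',m}\|B\|_{\s'',m'}$ for $\s'<\s''$.

\subsection{Operators with summable blocks}
For $j\ge0$ let $\Pi_j$ be the projection onto ${\bf E}_j:={\rm span}\{e^{\pm\ii jx}\}$. A \emph{site} is a triple $\ba=(\ell,j,j')$ or a pair $\ba=(\ell,\star)$. We consider operators
\[
A(\f)=\sum_\ba A(\ba)e^{\ii\ell\cdot\f}.
\]
Here $A(\ell,j,j')$ maps ${\bf E}_{j'}$ to ${\bf E}_j$, and $|A(\ell,j,j')|$ is its Hilbert--Schmidt norm. The term $A(\ell,\star)=\sum_js_j\Pi_j$ is scalar on each block, and $|A(\ell,\star)|:=\sup_j|s_j|$. Scalar functions of $\f$ are regarded as $\star$-terms. Such a decomposition is not unique, and we treat it as part of the data. In a product, two $\star$-terms give a $\star$-term, and all other pairs give block terms.

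With the convention $j=j'=0$ for $\star$-sites, put
\[
\tv(\ba):=e^{\s(|\ell|_F+|j-j'|)+\nu|j^2-j'^2|},\qquad\tw(\ba):=\tw(\ell)+\log(1+j)+\log(1+j').
\]
By \eqref{count}, $\sum_\ba100^{-\tw(\ba)}\le C\e$. A \emph{majorant} is a nonnegative function $p$ on the sites. We set
\[
\|p\|_0:=\sum_\ba p(\ba),\qquad\|p\|:=\sum_\ba\tv(\ba)p(\ba),\qquad\|p\|_\tw:=\sum_\ba\tv(\ba)\tw(\ba)p(\ba),
\]
and define the norms of $A$ as those of $|A|$. Majorants are multiplied by the same rule as operators, so that $|AB|\le|A|*|B|$. The weight $\tv$ is submultiplicative and $\tw$ is subadditive. Hence $\|\cdot\|_0$ and $\|\cdot\|$ are submultiplicative, and
\begin{equation}\label{tame}
\|p_1*\dots*p_r\|_\tw\le\sum_i\|p_i\|_\tw\prod_{k\ne i}\|p_k\| .
\end{equation}
Let $\cA$ be the Banach algebra $\{\|A\|<\infty\}$. Elements of $\cA$ and of $\cM^0_\s$ belong to $\cH(\T^\infty_\s,\cB(X))$ for $X=H^s(\T)$, $s\ge0$, and for $X=\cH(\T_{\s_1})$, $\s_1\le\s$.

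If $A(\omega)\in\cA$ is a Borel function on a Borel set $\Omega\subset\Ro$, its \emph{local majorant} is
\[
\jap A_r(\ba;\omega):=\sup\big\{|A(\ba;\omega')|:\omega'\in\Omega\cap B(\omega,r)\big\},\qquad\sup\emptyset:=0 .
\]
It is defined for \emph{every} $\omega\in\Ro$. Its superlevel sets are projections of Borel sets, so it is universally measurable \cite[Theorem 21.10]{Kec}. Whenever a set is defined through such functions, we tacitly replace it by a Borel subset of the same measure.

\section{Normal form}\label{sec:nf}

In the next two lemmata $\s'<\bar\s$ is arbitrary, and $\e$ is small depending on $\s'$.

\subsection{Elimination of the $x$-dependence at orders two and one}
The following changes of variables are those of \cite[Section 4]{MP}, except that we leave the time dependence in place.

\begin{lemma}\label{lem:diff}
There is a unitary $\Phi^{(1)}u=\sqrt{1+\beta_x}\,(e^{\ii p}u)(x+\beta)$ which conjugates $H$ to
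\[
\cN+f(x,\f),\qquad\cN:=m_2(\f)K^2+m_1(\f)K .
\]
The functions $\beta,p,m_2-1,m_1,f$ are real and $O(\e)$ in the norm $\|\cdot\|_{\s'}$. Moreover $m_2$ does not depend on $\omega$, and
\begin{equation}\label{drift}
\widehat m_1(0)=c_0+c\cdot\omega,\qquad|c_0|+\sum_i\big(F(i)+\log(e+i)\big)|c_i|\le C\e ,
\end{equation}
with $c_0$ and $c=(c_i)_{i\ge1}$ independent of $\omega$. In case {\rm(b)}, $\cN=K^2$.
\end{lemma}

\begin{proof}
By {\bf(H2)}, $H=Ka_2K+\frac12(a_1K+Ka_1)+a_0$ with real $a_2-1,a_1,a_0=O(\e)$. Put
\[
m_2:=\jap{a_2^{-1/2}}_x^{-2},\qquad\beta:=\partial_x^{-1}\big(\sqrt{m_2/a_2}-1\big),
\]
where $\jap\cdot_x$ is the mean in $x$. The map $u\mapsto\sqrt{1+\beta_x}\,u(x+\beta)$ conjugates $H$ to an operator of the same form, with leading coefficient $m_2$ and first order coefficient
\[
\tilde a_1(y)=\big(a_1(1+\beta_x)+\omega\cdot\partial_\f\beta\big)\big|_{x=y+\tilde\beta}.
\]
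Multiplication by $e^{\ii p}$ replaces $\tilde a_1$ by $\tilde a_1+2m_2p_x$. We take $m_1:=\jap{\tilde a_1}_x$ and $p:=\partial_x^{-1}(m_1-\tilde a_1)/(2m_2)$. The bounds follow from Lemma \ref{lem:fun}. Changing variables in the mean gives
\[
m_1=\jap{a_1(1+\beta_x)^2}_x+\jap{\beta_x\,\omega\cdot\partial_\f\beta}_x .
\]
Hence $|c_i|\le\sum_{\ell,h}|\ell_i||h||\widehat\beta(\ell,h)|^2$ for $i\ge1$, which gives \eqref{drift}. In case (b), $a_2=1$, $\beta=0$ and $\jap{a_1}_x=0$.
\end{proof}

\begin{remark}
The vector $c$ need not vanish: if $V_2=\cos(x-\f_1)$, then $c_1=-\jap{\beta_x^2}_x\ne0$. (In the arXiv version of \cite{MP} the corresponding constant is treated as independent of $\omega$.) As a result, $\omega\cdot\ell+2j\,\widehat m_1(0)$ may be constant in $\omega$ for some $\ell\ne0$. The operator $E$ in Proposition \ref{prop:nf} removes this degeneracy.
\end{remark}

\subsection{Elimination of the non-resonant terms}
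Put $d(k,k'):=|k^2-k'^2|+|k|+|k'|$.

\begin{lemma}\label{lem:nonres}
There is a skew-adjoint $\cX$ with $\|\cX\|_{\s',0}\le C\e$ such that $e^\cX$ conjugates $\cN+f$ to
\[
\cN+\diag\big(z_k(\f)\big)+R,\qquad\|\diag(z_k)\|_{\s',0}\le C\e ,
\]
where $R$ is off-diagonal and
\begin{equation}\label{R}
\sum_\ell|\widehat R(\ell)_{kk'}|^\Lip\,e^{\s(|\ell|_F+|k-k'|)}\,\tw(\ell)\le C\e|\log\e|\,e^{-4\nu d(k,k')} .
\end{equation}
In case {\rm(b)}, $\|\diag(z_k)-\jap f_x\|_{\s',-2}\le C\e$.
\end{lemma}

\begin{proof}
We may assume $\s'\ge\s+50\nu$, and we work on a slightly larger strip. Call $(\ell,k,k')$ non-resonant if $|k|\ne|k'|$ and $4|\ell|_1\le|k^2-k'^2|$. Let $\Pi$ be the projection onto these entries. Let $\Gamma$ be $\Pi$ followed by division by $\omega\cdot\ell+k^2-k'^2$. On non-resonant entries,
\[
\big|(\omega\cdot\ell+k^2-k'^2)^{-1}\big|^\Lip\le3|k^2-k'^2|^{-1},\qquad|k^2-k'^2|\ge|k|+|k'| .
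\]
Let $G=\Pi G$ be self-adjoint of order $0$, and put $\cX:=\Gamma G$. Then $\cX$ is skew-adjoint of order $-1$ and $[\td+K^2,\cX]=G$. Moreover $[\cN-K^2,\cX]$ has order $0$ and norm at most $C\e\|G\|$, where $\|G\|$ denotes here the norm in $\cM^0$. With ${\rm ad}\,A:=[A,\cX]$, the conjugated operator is $\cN+Z(G)$, where
\[
Z(G)=f+\sum_{r\ge1}\frac1{r!}\,{\rm ad}^{r-1}\big(G+[\cN-K^2+f,\cX]\big)=f+G+O(\e\|G\|+\|G\|^2).
\]
This map is analytic in $G$. By the contraction principle, $\Pi Z(G)=0$ has a self-adjoint solution $G=O(\e)$. Write $Z=\diag(z_k)+R$. A nonzero entry of $R$ has $k'=-k$ or $|k^2-k'^2|<4|\ell|_1$. In both cases $d(k,k')\le8(|\ell|_1+|k-k'|)$, and \eqref{R} follows.

Now assume (b). Write $O_m$ for an operator which is $O(\e)$ in $\cM^m$, on a strip which shrinks slightly finitely many times. Since $\cX=O_{-1}$,
\[
Z=f+G+[f+\tfrac12G,\cX]+O_{-2},\qquad G=-\Pi f+O_{-1}.
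\]
If $h\ne0$ and $(\ell,k+h,k)$ is resonant, then $|k|\le|h|+4|\ell|_1$. Thus $\Pi f=f-\jap f_x+O_{-2}$. If it is non-resonant and $k\neq0$, then
\[
\Big|\frac1{\omega\cdot\ell+2kh+h^2}-\frac1{2kh}\Big|^\Lip\le C\,\frac{|\ell|_1+h^2}{k^2}.
\]
Therefore $\cX=gK^{-1}+O_{-2}$, where $g$ is the function with $\widehat g(\ell,h)=-\widehat f(\ell,h)/(2h)$ for $h\ne0$, and $K^{-1}1:=0$. It follows that
\[
[f+\tfrac12G,\cX]=\tfrac12\,g\,[f,K^{-1}]+O_{-2}=O_{-2}.
\]
Since $G$ has zero diagonal, the last claim follows.
\end{proof}

\subsection{Splitting into scales}

\begin{proposition}\label{prop:nf}
There is a Borel set $\Omega_0$ with $\PP(\Ro\setminus\Omega_0)\lesssim\e_*$ on which a diagonal unitary $e^YE$ conjugates $\cN+\diag(z_k)+R$ to
\[
\cD_0+\sum_{n\ge0}\cS_n,\qquad\cD_0=\diag\big(\lambda k^2+\omega\cdot\xi_k+r_k(\omega)\big).
\]
The $\cS_n(\omega)\in\cA$ are self-adjoint, $\lambda$ and $\xi_k$ do not depend on $\omega$, and the following hold.
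\begin{itemize}
\item[\bf(N1)] $|\lambda-1|\le\eta$, $|r_k|\le\eta\jap k$, and $r_k$ is $\eta$-Lipschitz. Moreover
\[
|\xi_k|_1\le\eta|k|,\qquad|\xi_k|_\infty\le1,\qquad|\xi_k-\xi_{-k}|_\infty\le\tfrac12 .
\]
\item[\bf(N2)] For $\omega,\omega'\in\Omega_0$,
\[
\sum_n\delta_n^{-1}\|\cS_n(\omega)\|\le\eta,\qquad\sum_n\|\cS_n(\omega)-\cS_n(\omega')\|_0\le\eta|\omega-\omega'|_1 .
\]
\item[\bf(N3)] The local majorants $s_n:=\jap{\cS_n}_{\delta_{n-1}}$ satisfy
\[
\sum_n\delta_n^{-1}\,\EE\big(\|s_n\|_\tw+\jap n^{1+\kappa}\|s_n\|\big)\le C\e_* .
\]
\end{itemize}
\end{proposition}

\begin{proof}
In case (b) take $\Omega_0=\Ro$, $e^YE={\rm Id}$, $\cD_0=K^2$, $\cS_0=\diag(z_k)+R$ and $\cS_n=0$ for $n\ge1$. We regard $\jap f_x$ as a $\star$-term and the rest as block terms. All the claims follow from Lemma \ref{lem:nonres}, because $\sum_k\jap k^{-2}\log(2+|k|)<\infty$. From now on we assume (a).

\smallskip\noindent{\sc The splitting.}
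Put $\mu_k:=(m_2-1)k^2+m_1k+z_k$, and let $\mu_k^\circ:=\mu_k-\widehat\mu_k(0)$. Then $\diag(\mu_k^\circ)=\sum_{j\ge0}\Lambda_j$, where $\Lambda_0:=\mu^\circ_0\,{\rm Id}$ and
\[
\Lambda_j:=(\mu^\circ_j-\mu^\circ_{j-1})\sum_{i\ge j}\Pi_i+(\mu^\circ_{-j}-\mu^\circ_j)\pi_{-j}\qquad(j\ge1).
\]
Here $\pi_{-j}$ projects onto $e^{-\ii jx}$. The first summand is a $\star$-term and the second is a block term. For $\ell\ne0$, both coefficients have Fourier modes of Lipschitz norm at most $C\jap j\,b(\ell)$, where
\[
b(\ell):=|\widehat m_2(\ell)|+|\widehat m_1(\ell)|^\Lip+\sup_k|\widehat z_k(\ell)|^\Lip .
\]
Put $\tb(\ell):=b(\ell)|\ell|_\infty e^{\s|\ell|_F}$. Then $\sum_{\ell\ne0}\tb(\ell)\tw(\ell)^\theta\le C\e_*$.

We introduce the $j$-th block at step $n(j):=\lfloor\nu j/10\rfloor$, so that $\delta_{n(j)}^{-2}\le Ce^{\nu j}$. Let $\chi_j(\ell):=\chi(\omega\cdot\ell/\delta_{n(j)})$. Define $Y=\diag(y_k)$ and $\Lambda_j^\flat$ by
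\begin{equation}\label{Y}
\widehat Y(\ell):=-\sum_j\frac{1-\chi_j(\ell)}{\omega\cdot\ell}\,\widehat\Lambda_j(\ell),\qquad\widehat\Lambda_j^\flat(\ell):=\chi_j(\ell)\widehat\Lambda_j(\ell)\qquad(\ell\neq0).
\end{equation}
Each entry $y_k$ involves only $j\le|k|$.

Let $[\,\cdot\,]$ denote coordinatewise rounding to the nearest integer. For $j\ge0$ put
\[
\ell^{(j)}:=[jc],\qquad\ell^{(-j)}:=[jc]+[-2jc],
\]
and define $E:=\diag(e^{-\ii\ell^{(k)}\cdot\f})$ and $\xi_k:=kc-\ell^{(k)}$. We have $|[t]|\le2|t|$ and $|t-[t]|\le\min(|t|,\frac12)$. So \eqref{drift} gives the bounds on $\xi_k$ in {\bf(N1)}, and also
\begin{equation}\label{ellk}
\sum_i\big(F(i)+\log(e+i)\big)|\ell^{(k)}_i|\le C\e|k| .
\end{equation}
The conjugated operator is $\cD_0+\sum_j\Lambda_j^\flat+\tilde R$, with
\[
\lambda=\widehat m_2(0),\qquad r_k=c_0k+\widehat z_k(0),\qquad\tilde R_{kk'}=R_{kk'}\,e^{y_{k'}-y_k}\,e^{\ii(\ell^{(k)}-\ell^{(k')})\cdot\f}.
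\]
This proves {\bf(N1)}. We let $\cS_n$ be the sum of the $\Lambda_j^\flat$ with $n(j)=n$ and of the entries $\tilde R_{kk'}$ with $n(\max(|k|,|k'|))=n$.

\smallskip\noindent{\sc The set $\Omega_0$.}
We require $|\omega\cdot\ell|>2\cdot100^{-\tw(\ell)}$ for all $\ell\ne0$. Then
\begin{equation}\label{dio}
|\omega\cdot\ell|\le2\delta_n\quad\Longrightarrow\quad n<\tw(\ell).
\end{equation}
We also require
\[
\mathsf A(\omega):=\sum_{\ell\ne0}\frac{\tb(\ell)\tw(\ell)}{|\omega\cdot\ell|}\le\eta,\qquad
\mathsf B(\omega):=\sum_{\ell\ne0}\ \sum_{n(j)<\tw(\ell)}\frac{\jap j\,\tb(\ell)}{\delta_{n(j)}}\,{\bf 1}_{\{|\omega\cdot\ell|\le2\delta_{n(j)}\}}\le\eta^2 .
\]
By \eqref{count}, the first requirement fails with probability $O(\e)$. On the set where it holds, the integrals of $\mathsf A$ and $\mathsf B$ are at most $C\sum\tb(\ell)\tw(\ell)^2\le C\e_*$. By Markov's inequality, the three requirements exclude a set of measure $\lesssim\e_*$.

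\smallskip\noindent{\sc The diagonal terms.}
Let $n=n(j)$. By \eqref{dio}, the local majorant $\jap{\Lambda_j^\flat}_{\delta_{n-1}}$ vanishes at the mode $\ell$ unless $n<\tw(\ell)$ and $|\omega\cdot\ell|\le102|\ell|_\infty\delta_n$. The last event has probability at most $C\delta_n$. So these terms contribute to {\bf(N3)} at most
\[
C\sum_{\ell\ne0}\tb(\ell)\sum_{n(j)<\tw(\ell)}\jap j\big(\tw(\ell)+\jap j^{1+\kappa}\big)\le C\sum_{\ell\ne0}\tb(\ell)\tw(\ell)^{3+\kappa}\le C\e_* .
\]
They contribute to the Lipschitz bound in {\bf(N2)} at most $C(\mathsf B(\omega)+\mathsf B(\omega'))|\omega-\omega'|_1$.

\smallskip\noindent{\sc The off-diagonal terms.}
Fix $k\ne k'$, and put $d=d(k,k')$, $J=\max(|k|,|k'|)\le d$ and $n=n(J)$. The operator $\Lambda_j$ contributes to $y_k-y_{k'}$ only if $\min(|k|,|k'|)<j\le J$ or $j\in\{|k|,|k'|\}$. The sum of $\jap j$ over these indices is at most $Cd$.

Let $\omega',\omega^*\in\Omega_0\cap B(\omega,\delta_{n-1})$ and $j\le J$. If $\chi_j(\ell)\ne1$ at $\omega'$, then $|\omega'\cdot\ell|\ge\delta_n$, and hence $|\omega^*\cdot\ell|\le201|\ell|_\infty|\omega'\cdot\ell|$. Consequently
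\[
\|\jap{y_k-y_{k'}}_{\delta_{n-1}}\|_\tw\le Cd\,\mathsf A(\omega^*)\le C\eta d .
\]
Together with \eqref{R}, \eqref{ellk} and \eqref{tame}, this gives, for small $\eta$ and every $\omega$,
\[
\|\jap{\tilde R_{kk'}}_{\delta_{n-1}}\|_\tw\le C\e|\log\e|\,d\,e^{-2\nu d}.
\]
By \eqref{Y}, the Lipschitz constant of $y_k-y_{k'}$ in $\|\cdot\|_0$ is at most $Cd\,\delta_n^{-2}$. So that of $\tilde R_{kk'}$ on $\Omega_0$ is at most $C\e|\log\e|\,d\,\delta_n^{-2}e^{-2\nu d}$. Since $\delta_n^{-2}\le Ce^{\nu d}$, we can sum over $k,k'$. This proves {\bf(N3)} and the second bound in {\bf(N2)}.

By {\bf(N3)} and Markov's inequality, the first bound in {\bf(N2)} holds after removing a further set of measure $\lesssim\e_*$. This can only decrease the $s_n$.
\end{proof}

\section{The KAM reducibility scheme}\label{sec:kam}

We define decreasing sets $\Omega_n$ and, for $\omega\in\Omega_n$, a unitary $\Psi_n\in\cA$, a self-adjoint $\cP_n\in\cA$ and a constant self-adjoint block-diagonal operator $\cD_n=\cD_0+\cZ_n$, such that
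\begin{equation}\label{conj}
\Psi_n^{-1}\Big(\td+\cD_0+\sum_{m\le n}\cS_m\Big)\Psi_n=\td+\cD_n+\cP_n .
\end{equation}
We start from $\Psi_0={\rm Id}$, $\cZ_0=0$ and $\cP_0=\cT_0:=\cS_0$.

\subsection{The reducibility step}
Call the sites $(0,\star)$ and $(0,j,j)$ \emph{trivial}, and let $[\cP_n]$ be the part of $\cP_n$ carried by them. For a nontrivial site put
\[
\cO_n(\ell,j,j')A:=(\omega\cdot\ell)A+\cD_n(j)A-A\cD_n(j'),\qquad\cO_n(\ell,\star):=\omega\cdot\ell ,
\]
where $\cD_n(j)$ is the $j$-th block of $\cD_n$. These are self-adjoint operators on Hilbert spaces of dimension at most four. Let $e^q_n(\ba)$, $q\le4$, be their eigenvalues in increasing order. The \emph{resonant sets} are
\[
\cR^q_{n+1}(\ba):=\{\omega\in\Omega_n:|e^q_n(\ba;\omega)|\le2\delta_{n+1}\},\qquad\cR_{n+1}(\ba):=\bigcup_q\cR^q_{n+1}(\ba).
\]
On all of $\Ro$ define
\[
p_n^r:=\jap{\cP_n}_{r\delta_n},\qquad\sx_n:=\delta_n^{-1}\big(\|p_n^{80}\|+\jap n^{-1-\kappa}\|p_n^{80}\|_\tw\big),
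\]
and set
\begin{equation}\label{Omega}
\Omega_{n+1}:=\Big\{\omega\in\Omega_n:\sum_{m\le n}\sx_m(\omega)\le\eta\Big\}\setminus\bigcup_{\ba\ \text{nontrivial},\ \tw(\ba)\le n}\cR_{n+1}(\ba).
\end{equation}
For $\omega\in\Omega_{n+1}$ and nontrivial $\ba$ let
\[
\cF_n(\ba):=-\frac1{\delta_{n+1}}\,\psi\Big(\frac{\cO_n(\ba)}{\delta_{n+1}}\Big)\cP_n(\ba),\qquad
\cP_n^\flat(\ba):=\chi\Big(\frac{\cO_n(\ba)}{\delta_{n+1}}\Big)\cP_n(\ba).
\]
Both are set to zero on trivial sites. Since $\psi$ is odd and $\chi$ is even, $\cF_n$ is skew-adjoint and $\cP_n^\flat$ is self-adjoint. They solve the homological equation
\[
[\td+\cD_n,\cF_n]=U_n:=[\cP_n]+\cP_n^\flat-\cP_n ,
\]
and, site by site,
\begin{equation}\label{sitewise}
|\cF_n|\le\delta_{n+1}^{-1}|\cP_n|,\qquad|U_n|\le|\cP_n|,\qquad|\cP_n^\flat(\ba)|\le{\bf 1}_{\cR_{n+1}(\ba)}|\cP_n(\ba)| .
\end{equation}
With ${\rm ad}\,A:=[A,\cF_n]$, the identity \eqref{conj} holds at step $n+1$ for
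\begin{gather*}
\Psi_{n+1}:=\Psi_ne^{\cF_n},\qquad\cZ_{n+1}:=\cZ_n+[\cP_n],\qquad\cP_{n+1}:=\cP_n^\flat+\cT_{n+1},\\
\cT_{n+1}:=\cQ_n+\Psi_{n+1}^{-1}\cS_{n+1}\Psi_{n+1},\qquad\cQ_n:=\sum_{r\ge1}{\rm ad}^r\Big(\frac{\cP_n}{r!}+\frac{U_n}{(r+1)!}\Big).
\end{gather*}
On $\Omega_m$ we have $\|\cP_m\|\le\delta_m\sx_m$. Hence, on $\Omega_{n+1}$,
\begin{equation}\label{sums}
\sum_{m\le n}\|\cF_m\|\le100\eta,\qquad\|\cZ_{n+1}-\cZ_m\|\le\eta\delta_m\quad(m\le n).
\end{equation}

\begin{lemma}\label{lem:lip}
For $\omega,\omega'\in\Omega_n$ one has $\|\cZ_n(\omega)-\cZ_n(\omega')\|_0\le C\eta|\omega-\omega'|_1$.
\end{lemma}

\begin{proof}
Let $\Delta$ denote the difference between the values at $\omega$ and $\omega'$. Put
\[
\tau:=|\omega-\omega'|_1,\qquad\bar\sx_m:=\sx_m(\omega)+\sx_m(\omega'),\qquad d_m:=\|\Delta\cZ_m\|_0+\|\Delta\cP_m\|_0 .
\]
Then $d_0\le\eta\tau$. Suppose that $d_0,\dots,d_m\le\tau$ for some $m<n$. By {\bf(N1)}, $\|\Delta\cO_m(\ba)\|\le C\tv(\ba)\tau$. A Lipschitz function of a Hermitian matrix is Lipschitz, with the same constant, in the Hilbert--Schmidt norm. Since also $|\chi|\le1$, we get
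\[
\|\Delta[\cP_m]\|_0+\|\Delta\cP_m^\flat\|_0\le\|\Delta\cP_m\|_0+C\tau\bar\sx_m,\qquad\|\Delta\cF_m\|_0\le C\tau/\delta_m .
\]
The second bound also holds at the earlier steps. Thus $\|\Delta\Psi_{m+1}^{\pm1}\|_0\le C\tau/\delta_m$, and the series for $\cQ_m$ gives $\|\Delta\cQ_m\|_0\le C\tau\bar\sx_m$. Altogether
\[
d_{m+1}\le d_m+C\tau\bar\sx_m+C\|\Delta\cS_{m+1}\|_0+C\tau\delta_m^{-1}\big(\|\cS_{m+1}(\omega)\|+\|\cS_{m+1}(\omega')\|\big).
\]
Summing over the steps, and using {\bf(N2)} and \eqref{Omega}, we find $d_{m+1}\le C\eta\tau\le\tau$. This closes the induction.
\end{proof}

\subsection{Convergence}
Let $\omega\in\Omega_\infty:=\bigcap_n\Omega_n$. By \eqref{sums}, $\Psi_n^{\pm1}\to\Psi_\infty^{\pm1}$, $\cZ_n\to\cZ_\infty$ and $\cP_n\to0$ in $\cA$, and $\sum\cS_m$ converges by {\bf(N2)}. On bounded time intervals, the propagators of the two sides of \eqref{conj} therefore converge in $\cB(L^2)$. Hence
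\begin{equation}\label{final}
\Psi_\infty\ \text{ conjugates }\ \cD_0+\sum_n\cS_n\ \text{ to }\ \cD_\infty:=\cD_0+\cZ_\infty .
\end{equation}

\section{Measure estimates}\label{sec:meas}

\begin{proposition}\label{prop:meas}
$\PP(\Omega_0\setminus\Omega_\infty)\lesssim\e_*$.
\end{proposition}

For $n\geq1$ and $r\ge0$, let $\cU_n^{r,q}(\ba)$ be the set of $\omega\in\Ro$ such that $B(\omega,r\delta_n)$ meets $\cR_n^q(\ba)$. An \emph{$i$-line} is a unit segment in $\Ro$ along which only $\omega_i$ varies.

\begin{lemma}[Transversality]\label{lem:trans}
For each nontrivial site $\ba$ there is an index $i=i(\ba)$ with the following property. If $1\le n\le N$, and $\omega\in\cU_n^{r,q}(\ba)$ and $\tilde\omega\in\cU_N^{r,q}(\ba)$ lie on the same $i$-line, then
\[
|\omega-\tilde\omega|_1\le35(1+r)\delta_n .
\]
\end{lemma}

\begin{proof}
We may assume that some $\cR_n(\ba)$ is nonempty. We claim that $\ell\ne0$ and that, for some $i$,
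\begin{equation}\label{slope}
{\rm sgn}(\ell_i)\,(\ell+\xi_k-\xi_{k'})_i\ge\tfrac14|\ell|_\infty\qquad\text{whenever }|k|=j,\ |k'|=j' .
\end{equation}
If $j=j'$, which includes the $\star$-sites, or if $|\ell|_\infty\ge3$, then by {\bf(N1)} any $i$ with $|\ell_i|=|\ell|_\infty$ will do. Suppose that $j\ne j'$ and $|\ell|_\infty\le2$. The eigenvalues of $\cD_{n-1}(j)$ lie within $C\eta\jap j$ of $\lambda j^2$. So a resonance forces
\[
|\ell|_1\ge\tfrac14(j+j')>2\sum_{|k|\in\{j,j'\}}|\xi_k|_1 .
\]
Hence some $i$ has $|\ell_i|>2\sum_{|k|\in\{j,j'\}}|(\xi_k)_i|$, and \eqref{slope} follows.

Choose $\omega'\in\cR_n^q(\ba)\cap B(\omega,r\delta_n)$ and $\tilde\omega'\in\cR_N^q(\ba)\cap B(\tilde\omega,r\delta_N)$. Both points belong to $\Omega_{n-1}$. By \eqref{sums}, $|e^q_{n-1}(\tilde\omega')|\le2\delta_N+2\eta\delta_{n-1}\le4\delta_n$. Thus
\[
|e^q_{n-1}(\omega')-e^q_{n-1}(\tilde\omega')|\le6\delta_n .
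\]
Put $t:=\omega_i-\tilde\omega_i$. By {\bf(N1)} and Lemma \ref{lem:lip}, $\cO_{n-1}(\omega')-\cO_{n-1}(\tilde\omega')$ is the diagonal operator with entries $t(\ell+\xi_k-\xi_{k'})_i$, up to an error of norm at most
\[
6r|\ell|_\infty\delta_n+C\eta(|t|+2r\delta_n).
\]
By \eqref{slope} and the min-max principle, $\frac14|\ell|_\infty|t|$ is at most $6\delta_n$ plus this error. For small $\eta$ this gives the claim.
\end{proof}

In particular $\PP(\cR_n(\ba))\le C\delta_n$. The terms created at step $n$ are controlled by
\[
t_n:=\jap{\cT_n}_{\delta_{n-1}},\qquad\cE_N:=\sum_{n\le N}\delta_n^{-1}\,\EE\|t_n\|_\tw .
\]

\begin{lemma}[Decoupling]\label{lem:dec}
Let $g_n(\omega):=\delta_n^{-1}\|p_n^1(\omega)\|$ if $B(\omega,\delta_n)$ meets $\Omega_{n+1}$, and $g_n(\omega):=0$ otherwise. Then
\begin{equation}\label{dec}
\EE\sum_{n\le N}\sx_n\le C\cE_N,\qquad\EE\sum_{n\le N}g_n\,\delta_n^{-1}\|p_n^1\|_\tw\le C\eta\,\cE_N .
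\end{equation}
\end{lemma}

\begin{proof}
Fix a site $\ba$ and $r\in\{1,80\}$. If $\ba$ is trivial, then $\cP_n(\ba)=\cT_n(\ba)$, so $p_n^r(\ba)\le t_n(\ba)$. Otherwise \eqref{sitewise} gives $|\cP_{n-1}(\ba)|\le\sum_{k<n}|\cT_k(\ba)|$. Moreover, by \eqref{Omega}, $\cP^\flat_{n-1}(\ba)=0$ when $n\ge\tw(\ba)+1$. Therefore
\begin{equation}\label{duh}
p_n^r(\ba)\le t_n(\ba)+{\bf 1}_{\{n<\tw(\ba)+1\}}\sum_q{\bf 1}_{\cU_n^{r,q}(\ba)}\sum_{k<n}\jap{\cT_k}_{80\delta_k}(\ba).
\end{equation}

Let $\cL$ be an $i(\ba)$-line. If $\omega,\omega'\in\cL$ are at distance at most $\delta_k$, then $B(\omega,80\delta_k)\subset B(\omega',\delta_{k-1})$. Averaging over $\omega'$ gives
\[
\sup_\cL\,\jap{\cT_k}_{80\delta_k}(\ba)\le\delta_k^{-1}\int_\cL t_k(\ba).
\]
By Lemma \ref{lem:trans}, $\cL\cap\cU_n^{r,q}(\ba)$ has length at most $C\delta_n$. Now let $\gamma_n$ be measurable functions with $0\le\gamma_n\le G$ and
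\begin{equation}\label{test}
\sum_{1\le n<\tw(\ba)+1}\ \sup_{\cL\cap\cU_n^{r,q}(\ba)}\gamma_n\le G\qquad\text{for all $\cL$ and $q$.}
\end{equation}
Multiply \eqref{duh} by $\gamma_n/\delta_n$, sum over $n$, and integrate first along $\cL$ and then over the other coordinates. We obtain
\begin{equation}\label{key}
\EE\sum_{n\le N}\gamma_n\delta_n^{-1}p_n^r(\ba)\le CG\sum_{k\le N}\delta_k^{-1}\,\EE\,t_k(\ba).
\end{equation}
This also holds for trivial sites, using only $\gamma_n\le G$.

First take $r=80$ and $\gamma_n=1+\tw(\ba)\jap n^{-1-\kappa}$, for which $G=C\tw(\ba)$ is admissible. Multiplying \eqref{key} by $\tv(\ba)$ and summing over $\ba$ gives the first bound in \eqref{dec}.

Next take $r=1$ and $\gamma_n=g_n$. We show that $G=\eta$ is admissible. If $\omega^*\in\Omega_{n+1}\cap B(\omega,\delta_n)$, then $g_n(\omega)\le\sx_n(\omega^*)\le\eta$. To check \eqref{test}, take points $\omega^{(n)}\in\cL\cap\cU_n^{1,q}(\ba)$ with $g_n(\omega^{(n)})>0$, for $n$ in a finite set with largest element $M$. Choose $\omega^*\in\Omega_{M+1}\cap B(\omega^{(M)},\delta_M)$. By Lemma \ref{lem:trans}, $|\omega^{(n)}-\omega^*|_1\le71\delta_n$, and so $B(\omega^{(n)},\delta_n)\subset B(\omega^*,80\delta_n)$. Hence
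\[
\sum_ng_n(\omega^{(n)})\le\sum_{n\le M}\sx_n(\omega^*)\le\eta .
\]
Multiplying \eqref{key} by $\tv(\ba)\tw(\ba)$ and summing over $\ba$ gives the second bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:meas}]
We estimate $t_{n+1}(\omega)$. It vanishes unless $B(\omega,\delta_n)$ contains a point $\omega^*\in\Omega_{n+1}$, which we now assume. On $\Omega_{n+1}\cap B(\omega,\delta_n)$, and for $m\le n$, the operators $\cP_m$, $U_m$ and $\delta_{m+1}\cF_m$ are all majorized by $p_m^1(\omega)$. Since $p^1_m(\omega)\le p_m^{80}(\omega^*)$, \eqref{Omega} gives
\[
\sum_{m\le n}\delta_{m+1}^{-1}\|p_m^1(\omega)\|\le100\eta,\qquad\sum_{m\le n}\delta_{m+1}^{-1}\|p_m^1(\omega)\|_\tw\le100\eta\jap n^{1+\kappa}.
\]
Expand $\cQ_n$ and $\Psi_{n+1}^{\pm1}$ in power series and apply \eqref{tame}. For every $\omega\in\Ro$ we get
\[
\delta_{n+1}^{-1}\|t_{n+1}\|_\tw\le Cg_n\delta_n^{-1}\|p_n^1\|_\tw+C\delta_{n+1}^{-1}\big(\|s_{n+1}\|_\tw+\jap n^{1+\kappa}\|s_{n+1}\|\big).
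\]
Recall that $t_0=s_0$. By \eqref{dec} and {\bf(N3)}, $\cE_0\le C\e_*$ and $\cE_{N+1}\le C\eta\,\cE_N+C\e_*$. For small $\eta$ this gives $\sup_N\cE_N\le C\e_*$, and hence $\EE\sum_n\sx_n\le C\e_*$. Finally, by \eqref{Omega},
\[
\PP(\Omega_0\setminus\Omega_\infty)\le\PP\Big(\sum_n\sx_n>\eta\Big)+\sum_\ba\sum_{n\ge\tw(\ba)}\PP(\cR_{n+1}(\ba))\lesssim\e_*+\sum_\ba100^{-\tw(\ba)}\lesssim\e_* .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:red} and Corollary \ref{cor:radii}}\label{sec:proof}

Put $\Omega_\e:=\Omega_\infty$. Propositions \ref{prop:nf} and \ref{prop:meas} give the measure estimate. By Section \ref{sec:nf} and \eqref{final}, the unitary operator
\[
W:=\Phi^{(1)}e^\cX e^YE\,\Psi_\infty
\]
conjugates $H$ to $\cD_\infty$. In case (b) put $\alpha:=0$. In case (a) let $\alpha$ be the zero mean solution of $\omega\cdot\partial_\f\alpha=m_2/\lambda-1$. Its norm in $\cH(\T^\infty_\s,\mathbb C)$ is at most $C\mathsf A(\omega)\le C\eta$.

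Define $\cW:=We^{\ii\alpha\cD_\infty}$. Then (2) holds. So does (3), because for real $\f$ each factor and its inverse are uniformly bounded on $H^s$.

To prove (1), put $Y':=Y+\ii\lambda\alpha K^2=\diag(y'_k)$ and write
\[
\cW=\Phi^{(1)}\,e^\cX\,\big(e^{Y'}E\big)\,\big(e^{-\ii\lambda\alpha K^2}\Psi_\infty e^{\ii\lambda\alpha K^2}\big)\,e^{\ii\alpha(\cD_\infty-\lambda K^2)} .
\]
We examine the five factors. Their inverses have the same form.

Expanding $u(x+\beta)=\sum_r\beta^r\partial_x^ru/r!$ shows that $\Phi^{(1)}$ satisfies (1) with $\rho/3$ in place of $\rho$. The factor $e^\cX\in\cM^0_\s$ loses no analyticity. Neither does the fourth factor: the blocks of $\Psi_\infty$ are multiplied by $e^{-\ii\lambda\alpha(j^2-j'^2)}$, whose norm is at most $e^{\nu|j^2-j'^2|}$, and this is absorbed by the weight $\tv$.

In case (a), by \eqref{Y}, the contribution of $m_2$ to $\widehat y'_k(\ell)$ is
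\[
\sum_{1\le j\le|k|}(2j-1)\chi_j(\ell)\,\frac{\widehat m_2(\ell)}{\omega\cdot\ell}.
\]
By \eqref{dio}, only $j\le C\tw(\ell)$ occur in this sum. The contributions of $m_1$ and of the $z_j$ are at most $C\jap k\,b(\ell)/|\omega\cdot\ell|$. Hence $y_k'$ has norm at most $C\jap k\mathsf A(\omega)\le C\eta\jap k$. Using also \eqref{ellk} and {\bf(N1)}, the $j$-th blocks of the third and fifth factors have norm at most $Ce^{C\eta j}$ on $\T^\infty_\s$. For small $\eta$, each of these two factors loses at most $\rho/3$. This proves (1). \qed

\medskip\noindent{\sc Proof of Corollary \ref{cor:radii}.}
If $\bar\s-\s'>\theta/F_*$, then $L(\ell)^\theta\le Ce^{(\bar\s-\s')|\ell|_F}$, and so $\cH_{\bar\s,0}\subset\cH_{\s',\theta}$. Apply Theorem \ref{thm:red} with some $\s'>\s$ in place of $\bar\s$, and with $\theta$ slightly larger than $3$, or $\theta=1$. If $\bar\s F_*<1$, then $\liminf e^{\bar\s F(j)}/\log j=0$, and Theorem \ref{thm:inst} applies with $\theta=0$. \qed

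\section{Proof of Theorem \ref{thm:inst}}\label{sec:inst}

We first show that a very weak forcing, acting for a long time, can raise the $H^3$ norm on any stable background. The measure on $\T$ is normalized.

\begin{lemma}\label{lem:control}
For every $M\ge1$ there are $m\in\N$ and $R,c,C_1,T_0>0$ with the following property. Let $V^0(x,t)$ be real and smooth, and suppose that the propagator of $K^2+V^0$ satisfies $\|U^0(t,t')\|_{\cB(H^3)}\le M$ for all $t,t'$. Then for each integer $T\ge T_0$ there is a function
\[
b(t)=\int_{-R}^RB(\zeta)e^{\ii\zeta t}\,d\zeta,\qquad|B|\le\frac{C_1}{\log T},
\]
such that, whenever $\int_{-T}^0|\tilde b-b|\,dt\le c$, the propagator $U$ of $K^2+V^0+2\,{\rm Re}(\tilde b(t)e^{\ii mx})$ satisfies $\|U(0,-T)\|_{\cB(H^3)}>M$.
\end{lemma}

\begin{proof}
Here $c_M,C_M$ denote positive constants depending only on $M$. Put $u^0(t):=U^0(t,-T)1$, and let $f^\pm_k(t)$ be the $k$-th Fourier coefficient of $U^0(0,t)\big(e^{\pm\ii mx}u^0(t)\big)$. By duality, $U^0$ is also bounded by $M$ on $H^{-3}$. Hence
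\[
\sum_k|f^+_k|^2=1,\qquad\sum_k\jap k^{\pm6}|f_k^+|^2\le C_Mm^{\pm6},\qquad|\partial_tf_k^+|\le\|[K^2,e^{\ii mx}]u^0\|_{L^2}\le C_Mm^2 .
\]
So at every time, at least half of $\sum|f_k^+|^2$ is carried by the indices $c_Mm\le|k|\le C_Mm$. As $|f_k^+|\ge|f_k^+|^2$, for one such $k$ we have
\begin{equation}\label{big}
\sum_{n=0}^T\frac{|f_k^+(-n)|}{n+1}\ge c_M\frac{\log T}m .
\end{equation}

Hardy's inequality states that $\sum_{n\ge0}|\widehat g(n)|/(n+1)\le\pi\|g\|_{L^1}$ for $g$ in the Hardy space of the circle \cite[Chapter 3]{Dur}. By the Hahn--Banach theorem, there is therefore a function $\phi(\zeta)=\sum_{n\in\Z}\phi_ne^{\ii n\zeta}$ with $\|\phi\|_{L^\infty}\le\pi$ and
\[
|\phi_n|=\frac1{n+1},\qquad\phi_nf_k^+(-n)\ge0\qquad(0\le n\le T).
\]
Fix a Schwartz function $\vartheta$ with integral $1$ and Fourier transform supported in $[-1,1]$. For parameters $a>0$ and $R\ge1$ put
\[
b(t):=\frac a{\log T}\sum_{n\in\Z}\phi_n\,R\,\vartheta\big(R(t+n)\big).
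\]
This has the required form, with $B(\zeta)=a\,\phi(\zeta)\widehat\vartheta(\zeta/R)/(2\pi\log T)$. Since $|\phi_n|\le\pi$ for all $n$, the effect of the two ends of $[-T,0]$ on the integrals below is $O(a/\log T)$. Thus, by \eqref{big},
\[
\int_{-T}^0|b|\le Ca,\qquad\Big|\int_{-T}^0bf_k^+\Big|\ge a\Big(\frac{c_M}m-\frac{C_Mm^2}R-\frac C{\log T}\Big)\ge\frac{c_Ma}{2m},
\]
provided that $R$ and $T_0$ are large in terms of $m$ and $M$. After replacing $b$ by $\ii b$ if necessary, the same lower bound holds for $|\int_{-T}^0(bf_k^++\bar bf_k^-)|$.

By Duhamel's formula, the $k$-th Fourier coefficient of $U(0,-T)1-u^0(0)$ has modulus at least
\[
\frac{c_Ma}{2m}-Ca^2-2c .
\]
Take $a$ to be a small multiple of $c_M/m$, and then $c$ small. The last quantity is then at least $c_M'm^{-2}$. Since $|k|\ge c_Mm$, we get $\|U(0,-T)1\|_{H^3}\ge c_M''m-M$, which exceeds $M$ for large $m$.
\end{proof}

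For real $V\in\cH_{\bar\s,\theta}$, let $\mathsf S(V,\omega)$ be the supremum of $\|U(t,t')\|_{\cB(H^3)}$ over all $t,t'$ and all $\f\in\T^\infty$, where $U$ is the propagator of $K^2+V(x,\f+\omega t)$. For almost every $\omega$ the orbit $\{\omega t\}$ is dense in $\T^\infty$, and then the supremum is unchanged if we fix $\f=0$. The function $\mathsf S$ is lower semicontinuous. By Fatou's lemma, the sets
\[
\mathcal G_M:=\big\{V:\PP(\mathsf S(V,\cdot)>M)>1-1/M\big\},\qquad M\in\N,
\]
are open. If they are dense, the theorem holds for every $V_0$ in the residual set $\bigcap_{M}\bigcap_{\e\in\mathbb Q\setminus\{0\}}\e^{-1}\mathcal G_M$.

To prove density, let $V^0$ be a real trigonometric polynomial in $x,\f_1,\dots,\f_d$, with $d\ge2$. Take the constants of Lemma \ref{lem:control}. Choose $p_0$ so that the event $p_0|\omega_1-\omega_2|\ge R+2$ has probability greater than $1-1/M$. On this event, the intervals
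\[
J_p:=[1,2]+p(\omega_1-\omega_2),\qquad|p|\le p_0,
\]
cover $[-R,R]$. Divide the $(2p_0+1)N$ indices following $d$ into sets $I_p$ of $N$ elements each. With $T:=\lfloor\sqrt N\rfloor$ and $A:=C_1/\log T$, put
\[
V^N:=\frac{2A}N\sum_{|p|\le p_0}\sum_{i\in I_p}\cos\big(mx+\f_i+p(\f_1-\f_2)\big).
\]
If $N$ is the largest integer with $d+(2p_0+1)N\le j$, the norm of $V^N$ is at most $Ce^{\bar\s F(j)}(\log j)^{\theta-1}$. By hypothesis, $V^N\to0$ along some sequence $N\to\infty$.

Fix $\omega_1,\dots,\omega_d$ in the above event. By dominated convergence, it suffices to show that along this sequence the conditional probability of $\mathsf S(V^0+V^N,\omega)>M$ tends to $1$. If $\mathsf S(V^0,\omega)>M$, this follows from $V^N\to0$.

Otherwise apply Lemma \ref{lem:control} to $V^0(x,\omega t)$, and write
\[
b(t)=\sum_p\int_{J_p}B_p(\zeta)e^{\ii\zeta t}\,d\zeta,\qquad|B_p|\le A .
\]
The variables $\zeta_i:=\omega_i+p(\omega_1-\omega_2)$, $i\in I_p$, are independent and uniform on $J_p$. Given these, choose independent random phases $\f_i$ such that $e^{\ii\f_i}$ has mean $B_p(\zeta_i)/A$, and set $\f_1=\dots=\f_d=0$. Then
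\[
V^N(x,\f+\omega t)=2\,{\rm Re}\big(\tilde b(t)e^{\ii mx}\big),\qquad\tilde b(t):=\frac AN\sum_ie^{\ii(\zeta_it+\f_i)} .
\]
For each $t$, the variable $\tilde b(t)$ has mean $b(t)$ and variance at most $(2p_0+1)A^2/N$. Therefore
\[
\EE\int_{-T}^0|\tilde b-b|\,dt\le\sqrt{2p_0+1}\,A\longrightarrow0 .
\]
So, with conditional probability tending to $1$, some choice of phases makes this integral at most $c$. Lemma \ref{lem:control} then gives $\mathsf S(V^0+V^N,\omega)>M$. \qed

\end{document}
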